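# E-polynomials of character varieties of torus links for all reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the E-polynomial of the $G$-character variety of every torus link for every connected complex reductive group $G$. The answer is a finite sum determined by the root datum. For $\mathrm{GL}_r$ and $\mathrm{SL}_r$ we also give generating functions in all ranks. In ranks 2 and 3 these correct the formulas of González-Prieto, Martínez and Muñoz. The same method proves that free group character varieties for Langlands dual groups have equal E-polynomials.

## 1. Introduction

Let $n,m\ge1$ be coprime and let $d\ge 1$. The torus link $K^d_{n,m}$ consists of $d$ parallel copies of the $(n,m)$ torus knot. Its group (see [GMM]) is the member $\Gamma(n,m;d-1)$ of the family

$$\Gamma(n_1,\dots,n_s;k)=\langle z,a_1,\dots,a_s,f_1,\dots,f_k\mid z\text{ central},\ a_j^{n_j}=z\rangle ,$$

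where $s,k\geq0$ and $n_j\geq1$. These are the fundamental groups of the compact orientable Seifert manifolds with orientable base and nonempty boundary.

Write $\mathfrak X_G(\Gamma)=\mathrm{Hom}(\Gamma,G)/\!/G$. The E-polynomial of a complex variety is $E=\sum(-1)^ih_c^{i,a,b}u^av^b$. We put $q=uv$.

### Previous results

González-Prieto, Martínez and Muñoz [GMM] gave formulas for all torus links when $G=\mathrm{SL}_2$ or $\mathrm{SL}_3$. Torus knots were treated in ranks 2, 3 and 4 in [Mu], [MP] and [GM1], and twisted Hopf links in ranks 2 and 3 in [GM2]. Aycart-Maldonado and Calleja [AC] recently constructed a TQFT for the representation varieties $\mathrm{Hom}(\Gamma,G)$ of torus links, before taking the quotient, and evaluated it for $\mathrm{AGL}_1$ and $\mathrm{SL}_2$.

In arbitrary rank, formulas were known for free groups with $G=\mathrm{GL}_r,\mathrm{PGL}_r$ [MR] or $\mathrm{SL}_r$ [FNZ1], and for virtually free groups with $G=\mathrm{GL}_r$ [Ko]. Florentino, Nozad and Zamora [FNZ1] conjectured that Langlands dual groups give equal E-polynomials for free groups. See [GZ, Za] for reductions of this conjecture.

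### New results

1. Theorem A computes $E(\mathfrak X_G(\Gamma))$ for **every connected reductive $G$** and every $\Gamma$ in the family above.
2. Theorem B gives generating functions for torus links and $G=\mathrm{GL}_r,\mathrm{SL}_r$ in **every rank**, with closed formulas for the Euler characteristic when $d\ge2$.
3. Theorem C treats free groups for every $G$ and proves the conjectured Langlands equality.
4. Section 7 corrects the main theorem of [GMM]. Its $\mathrm{SL}_2$ formula omits the term $2(n-1)(m-1)\big((q^3-q)^{d-1}-(q^2-q)^{d-1}\big)$.

We count points over finite fields. The main step, Lemma 4.2, is an analogue for arbitrary reductive groups of the Hall algebra identity used in [MR, Ko]. Section 6 follows the strategy of those papers and of [FNZ2], and uses the central element as in [MP, GM1].

## 2. Statements

### 2.1. Arbitrary reductive groups

Fix a maximal torus $T\subset G$ with character lattice $X$, roots $\Phi$ and Weyl group $W$. Put $V=\mathrm{Hom}(X,\mathbb R)$ and $\tau_w=\det(q-w\mid V)$.

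For $\Psi\subset\Phi$, let $W(\Psi)$ be the group generated by the reflections in $\Psi\cap-\Psi$. If $w\Psi=\Psi$, put

$$o_w(\Psi)=\frac{q^{|\Psi|}\,|W(\Psi)|}{\sum_{u\in W(\Psi)}\tau_{uw}^{-1}} .$$

**Parabolic data.** A *Levi subsystem* is the intersection $\Lambda$ of $\Phi$ with a linear subspace. Let $V_\Lambda\subset V$ be its annihilator. Let $\mathcal P$ be the collection of sets

$$\Pi=\{\alpha\in\Lambda:\langle\alpha,v\rangle\ge0\},\qquad \Lambda\text{ a Levi subsystem},\ v\in V.$$

These are the root sets of the parabolic subgroups of Levi subgroups. For $\Pi\in\mathcal P$ with $w\Pi=\Pi$, put

$$\kappa_w(\Pi)=(-1)^{\dim (V_{\Pi\cap-\Pi})^w}\sum_{\Lambda\supset\Pi}\mu_w(\Pi\cup-\Pi,\Lambda)\,\det(1-qw\mid V_{\Lambda}).$$

The sum is over $w$-stable Levi subsystems, and $\mu_w$ is the Möbius function of their inclusion poset.

**Centralizer data.** Let $\mathcal S$ be the finite set of subgroups of $X$ that are sums, possibly empty, of the subgroups $\mathbb Z\alpha$ ($\alpha\in\Phi$) and $(1-u)X$ ($u\in W$). Let $\mu'_w$ be the Möbius function of the poset of $w$-stable members of $\mathcal S$.

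Put $W_S=\{u\in W:(1-u)X\subset S\}$. If $w$ stabilizes $\Pi$ and $S$, let $\pi_w(\Pi,S)$ be the number of elements of

$$\big(W(\Pi)\cap W_S\big)/W(\Pi\cap S)$$

fixed under conjugation by $w$.

**Admissible triples.** Let $\Pi\in\mathcal P$, $\mathbf w=(w_0,\dots,w_s)\in W^{s+1}$ and $\mathbf S=(S_0,\dots,S_s)\in\mathcal S^{s+1}$. Call $(\Pi,\mathbf w,\mathbf S)$ *admissible* if

$$w_0\Pi=\Pi,\qquad w_jS_j=S_j,\qquad w_j\in W(\Pi\cap S_0)\,w_0\qquad(0\le j\le s).$$

Writing $x^{(j)}$ for $x$ placed in the $j$-th summand, define the abelian group

$$Y(\mathbf S)=\Big(\bigoplus_{j=0}^sX/S_j\Big)\Big/\big\langle x^{(0)}-n_jx^{(j)}: x\in X,\ 1\le j\le s\big\rangle .$$

For an admissible triple put

$$\nu(\mathbf w,\mathbf S)=\sum_{\mathbf S'}\Big(\prod_{j=0}^s\mu'_{w_j}(S_j,S'_j)\Big)\,\big|(Y(\mathbf S')_{\rm tors})^{\mathbf w}\big|\,\det\big(q-\mathbf w\mid Y(\mathbf S')\otimes\mathbb Q\big).$$

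Here $S'_j$ runs over the $w_j$-stable members of $\mathcal S$ containing $S_j$, and $\mathbf w$ acts by $w_j$ on the $j$-th summand. This action preserves the relations, because $w_jx\equiv w_0x \pmod{S_0}$.

**Theorem A.** *For every connected complex reductive group $G$ and $\Gamma=\Gamma(n_1,\dots,n_s;k)$,*

$$E(\mathfrak X_G(\Gamma))=\frac1{|W|}\sum_{(\Pi,\mathbf w,\mathbf S)}\kappa_{w_0}(\Pi)\,\nu(\mathbf w,\mathbf S)\,\big(\pi_{w_0}(\Pi,S_0)\,o_{w_0}(\Psi)\big)^k\left(\frac{o_{w_0}(\Psi)}{|W(\Psi)|}\right)^{s}\prod_{j=0}^s\frac{q^{-|\Pi\cap S_j|}}{\tau_{w_j}},$$

*where the sum is over admissible triples and $\Psi=\Pi\cap S_0$.*

For $K^d_{n,m}$ take $s=2$ and $k=d-1$. The answer has the form $\sum_i C_i(q)\,b_i(q)^{d-1}$. The finitely many $b_i$ depend only on $G$, while $n,m$ enter only the coefficients $C_i\in\mathbb Q(q)$. This establishes for every $G$ the pattern observed in [GMM].

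### 2.2. General and special linear groups

For $\mathbf r=(r_1,\dots,r_\ell)\in\mathbb Z_{\ge0}^\ell$ put $|\mathbf r|=\sum r_i$. For $e\mid n$ define

$$p_{\mathbf r}(q)=q^{\sum_{i<j}r_ir_j}\prod_i\prod_{a=0}^{r_i-1}(q^{r_i}-q^a),\qquad B_{n,e}(\mathbf r)=\sum_{\substack{\mathbf a_1,\dots,\mathbf a_{n/e}\in\mathbb Z_{\ge0}^\ell\\ e(\mathbf a_1+\dots+\mathbf a_{n/e})=\mathbf r}}\ \prod_{i}\frac1{p_{\mathbf a_i}(q^e)} .$$

For $e\mid nm$ define

$$\Omega_e(q,t)=\sum_{\ell\ge0}(-1)^\ell\sum_{\mathbf r\in\mathbb Z_{>0}^\ell}p_{\mathbf r}(q)^d\,B_{n,(e,n)}(\mathbf r)\,B_{m,(e,m)}(\mathbf r)\,t^{|\mathbf r|},$$

$$\sum_{r\ge1}A_{e,r}(q)\,t^r=(1-q)\sum_{j\ge1}\frac{\mu(j)}j\log\Omega_{e/(e,j)}(q^j,t^j).$$

Here $(\cdot,\cdot)$ is the greatest common divisor, and $\mu$ and $\varphi$ denote the Möbius and Euler functions. Let $c_e(i)$ be the sum of the $i$-th powers of the primitive $e$-th roots of unity. For $h\geq1$ put

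$$I_h(q,t)=\frac{q-1}{nm}\sum_{r\ge1,\ h\mid r}\ \sum_{e\mid nm}c_e(r/h)\,A_{e,r}(q)\,t^r .$$

Finally, write $\mathrm{Exp}(f)=\exp\sum_{j\ge1}f(q^j,t^j)/j$.

**Theorem B.** *Let $\Gamma$ be the group of $K^d_{n,m}$. For every $r\ge1$,*

$$E(\mathfrak X_{\mathrm{GL}_r}(\Gamma))=[t^r]\,\mathrm{Exp}(I_1),\qquad E(\mathfrak X_{\mathrm{SL}_r}(\Gamma))=\frac1{(q-1)^d}\sum_{h\mid r}\varphi(h)\,[t^r]\,\mathrm{Exp}(I_h).$$

*The Euler characteristic is*

$$\chi(\mathfrak X_{\mathrm{SL}_r}(\Gamma))=\begin{cases}\sum_{i\mid r}\varphi(r/i)\,(nm)^{i-1}&\text{if }d=2,\\[2pt] \varphi(r)\,r^{d-2}&\text{if }d\ge3.\end{cases}$$

### 2.3. Free groups

**Theorem C.** *For the free group $\mathbf F_k$ and every connected complex reductive group $G$,*

$$E(\mathfrak X_G(\mathbf F_k))=\frac1{|W|}\sum_{w\in W}\ \sum_{\Pi\in\mathcal P,\ w\Pi=\Pi}\frac{\kappa_w(\Pi)\,o_w(\Pi)^k}{q^{|\Pi|}\,\tau_w}.$$

*This polynomial is the same for isogenous groups and for Langlands dual groups.*

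## 3. Results used

### 3.1. Point counts

Use the split model of $G$ over $\mathbb Z$. By Seshadri [Ses], the invariant ring of $\mathrm{Hom}(\Gamma,G)$ defines a scheme $\mathfrak X$ of finite type over $\mathbb Z$. Its points over any algebraically closed field are the closed orbits. Thus $\mathfrak X(\mathbb F_q)$ is the set of Frobenius-stable closed orbits in $\mathrm{Hom}(\Gamma,G(\overline{\mathbb F}_q))$.

Suppose that, for some $N$, the number $|\mathfrak X(\mathbb F_q)|$ is given by one function in $\mathbb Q(q)$ for all prime powers $q\equiv1\pmod N$. That function takes integer values at infinitely many integers, so it is a polynomial. Katz's theorem [Ka], applied over $\mathbb Z[1/N,\zeta_N]$, says that it is the E-polynomial.

From now on, algebraic groups are over $\overline{\mathbb F}_q$, of characteristic $p$, with an $\mathbb F_q$-structure and Frobenius map $F$. A *Levi subgroup* is the centralizer of a torus. An $F$-stable Levi subgroup need not be a Levi factor of an $F$-stable parabolic subgroup.

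### 3.2. Finite reductive groups

For an $F$-stable parabolic subgroup $P$ of a connected reductive group, put $\varepsilon(P)=(-1)^a$, where $a$ is the dimension of the maximal split central torus of $P/R_u(P)$. This also defines $\varepsilon$ for connected reductive groups, including tori.

We use the following standard facts [Ca, Chapters 3 and 6].

**(T1)** Let $K$ be a connected group with a self-centralizing $F$-stable maximal torus $T$ and Weyl group $W_K$. For $u\in W_K$, choose $g\in K$ such that $g^{-1}F(g)$ represents $u$, and put $T_u=gTg^{-1}$. By the Lang–Steinberg theorem, every $K^F$-invariant function $h$ on the $F$-stable maximal tori satisfies

$$\sum_{T'}h(T')=\frac{|K^F|}{|W_K|}\sum_{u\in W_K}\frac{h(T_u)}{|T_u^F|}.$$

In particular, $\sum_{T'}|T'^F|=|K^F|$.

**(T2)** A connected reductive group $C$ has $q^{\dim C-\operatorname{rank}C}$ $F$-stable maximal tori (Steinberg).

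**(T3)** For such $C$, one has $\sum_Q\varepsilon(Q)=\sum_{T'}\varepsilon(T')$, where $Q$ runs over the $F$-stable parabolic subgroups and $T'$ over the $F$-stable maximal tori. Both sides equal $(-1)^{\mathbb F_q\text{-rank}(C)}$ times the degree $|C^F|_p$ of the Steinberg character.

### 3.3. Complete reducibility

A subgroup $H\subset G$ is *$G$-irreducible* if it lies in no proper parabolic subgroup. It is *$G$-completely reducible*, or *$G$-cr*, if every parabolic subgroup containing $H$ has a Levi factor containing $H$. We apply these terms to homomorphisms through their images.

**(C1)** The orbit of $\rho\in\mathrm{Hom}(\Gamma,G)$ is closed if and only if $\rho$ is $G$-cr ([Ri] and [BMR, Theorem 3.1]).

**(C2)** If $H$ is $G$-cr, then $C_G(H)^\circ$ is reductive, and $H$ is irreducible in $C_G(T')$ for every maximal torus $T'$ of $C_G(H)^\circ$. Conversely, a subgroup that is irreducible in a Levi subgroup is $G$-cr [BMR, §3].

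**(C3)** Let $H\subset G^F$. If $H$ is $G$-cr, every $F$-stable parabolic subgroup containing $H$ has an $F$-stable Levi factor containing $H$. Otherwise, the proper $F$-stable parabolic subgroups containing $H$ form a contractible subcomplex of the building of $G$ over $\mathbb F_q$ ([BMR, Theorem 5.8] and [Se, §2]).

## 4. Counting closed orbits

In this section $\Gamma$ is any finitely generated group, and $G$ is connected reductive but need not be split.

For $H\subset G^F$, let $\mathcal L(H)$ be the set of $F$-stable Levi subgroups $L\supset H$ in which $H$ is irreducible. Write $\mathcal L(\rho)=\mathcal L(\rho(\Gamma))$. By (C2), $\mathcal L(H)$ is empty unless $H$ is $G$-cr. If $H$ is $G$-cr, there is a bijection

$$\mathcal L(H)\longrightarrow\{F\text{-stable maximal tori of }C_G(H)^\circ\},\qquad L\mapsto Z(L)^\circ. \tag{1}$$

To see this, let $L\in\mathcal L(H)$, and let $T'\supset Z(L)^\circ$ be a torus centralizing $H$. Then $T'\subset L$, and $C_L(T')$ is a Levi subgroup of $L$ containing $H$. So it equals $L$, and $T'=Z(L)^\circ$. Conversely, if $T'$ is an $F$-stable maximal torus of $C_G(H)^\circ$, then $C_G(T')\in\mathcal L(H)$ by (C2). Its connected centre is $T'$ by maximality.

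**Lemma 4.1.** *For every $F$-stable closed orbit $O\subset\mathrm{Hom}(\Gamma,G)$,*

$$\sum_{\rho\in O^F}\ \sum_{L\in\mathcal L(\rho)}|Z(L)^{\circ F}|=|G^F|.$$

*Proof.* By (C1), (1) and (T1), the inner sum is $|C_G(\rho)^{\circ F}|$. By Lang–Steinberg, $O^F$ is nonempty, and its $G^F$-orbits correspond to the $F$-conjugacy classes in the component group of a stabilizer. The orbit corresponding to the class of $a$ contributes $|G^F|/z_a$, where $z_a$ is the order of the $F$-centralizer of $a$. The class equation gives $\sum_{[a]}1/z_a=1$. ∎

The next proof compares a fixed subcomplex with the building of the centralizer. For a related comparison see [BMR, §4].

**Lemma 4.2.** *For every subgroup $H\subset G^F$,*

$$\sum_{P\supset H}\varepsilon(P)=\sum_{L\in\mathcal L(H)}\varepsilon(L),$$

*where $P$ runs over the $F$-stable parabolic subgroups of $G$, including $G$.*

*Proof.* Suppose that $H$ is not $G$-cr. The right side is an empty sum. Up to sign, the left side is the reduced Euler characteristic of the contractible complex in (C3). So both sides vanish.

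Now let $H$ be $G$-cr and put $C=C_G(H)^\circ$. For a cocharacter $\lambda$, let $P_\lambda$ be the associated parabolic subgroup of $G$, with Levi factor $L_\lambda=C_G(\lambda)$. By (C3), the groups $P$ in the sum are exactly the $P_\lambda$ with $\lambda$ a cocharacter of $C$ defined over $\mathbb F_q$. Each $P_\lambda\cap C$ is an $F$-stable parabolic subgroup of $C$, with Levi factor $L_\lambda\cap C$.

We claim that every $F$-stable parabolic subgroup $Q\subset C$ satisfies

$$\sum_{P\supset H,\ P\cap C=Q}\varepsilon(P)=\varepsilon(Q). \tag{2}$$

Choose an $F$-stable Levi factor $M$ of $Q$. Let $A$ be its maximal split central torus, and let $\mathfrak a$ be the real cocharacter space of $A$. Let $\mathfrak a^+$ be the nonempty open convex cone on which all weights of $A$ on $\operatorname{Lie}R_u(Q)$ are positive. Every cocharacter $\lambda\in\mathfrak a^+$ satisfies $P_\lambda\cap C=Q$ and $L_\lambda\cap C=M$.

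Conversely, let $P=P_\lambda$ occur in (2). Conjugating $\lambda$ by an element of $R_u(Q)^F\subset P$, we may assume that $L_\lambda\cap C=M$. Then $\lambda\in\mathfrak a^+$.

The nonzero weights of $A$ on $\operatorname{Lie}G$ define a rational hyperplane arrangement in $\mathfrak a$. The cone $\mathfrak a^+$ is a union of its relatively open faces. Two cocharacters of $A$ give the same parabolic subgroup of $G$ exactly when they lie in the same face. Hence the groups in (2) correspond bijectively to the faces in $\mathfrak a^+$.

The face containing $\lambda$ has dimension $\dim(A\cap Z(L_\lambda))$. Let $A_\lambda$ be the maximal split central torus of $L_\lambda$. It centralizes $H$, so it lies in $L_\lambda\cap C=M$, where it is central. Thus $A_\lambda\subset A$, and the face has dimension $\dim A_\lambda$.

The left side of (2) is therefore $\sum(-1)^{\dim\sigma}$, taken over the faces $\sigma\subset\mathfrak a^+$. This is the compactly supported Euler characteristic of $\mathfrak a^+$, namely $(-1)^{\dim A}=\varepsilon(Q)$. This proves (2).

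Sum (2) over $Q$, and apply (T3) and (1). ∎

Let $P$ be an $F$-stable parabolic subgroup of an $F$-stable Levi subgroup $L$. The roots of $P$ determine $L$, so we may define

$$\kappa(P)=\varepsilon(P)\sum_{L'\supset L}\mu(L,L')\,\varepsilon(L')\,|Z(L')^{\circ F}|.$$

The sum and the Möbius function refer to the finite poset of $F$-stable Levi subgroups of $G$.

**Proposition 4.3.** *Let $\mathcal R\subset\mathrm{Hom}(\Gamma,G^F)$ be any subset containing all $G$-cr homomorphisms. Let $R(P)$ be the number of elements of $\mathcal R$ with image in $P$. Then the number of $F$-stable closed orbits is*

$$\frac1{|G^F|}\sum_P\kappa(P)R(P), \tag{3}$$

*where $P$ runs over all $F$-stable parabolic subgroups of $F$-stable Levi subgroups of $G$.*

*Proof.* Let $i(L)$ be the number of $L$-irreducible homomorphisms $\Gamma\to L^F$. They all belong to $\mathcal R$, by (C2). By Lemma 4.1, the desired number is

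$$\frac{1}{|G^F|}\sum_{L'}|Z(L')^{\circ F}|\,i(L').$$

Apply Lemma 4.2 inside $L$ and sum over the elements of $\mathcal R$ with image in $L$. This gives

$$\sum_{P\text{ parabolic in }L}\varepsilon(P)R(P)=\sum_{L'\subset L}\varepsilon(L')\,i(L').$$

Solve for $i(L')$ by Möbius inversion and substitute. ∎

## 5. Proofs of Theorems A and C

Let $G$ and $T$ be split. For $w\in W$ put $F_w=\mathrm{Ad}(\dot w)\circ F$. Conjugation as in (T1) identifies $(G,T_w,F)$ with $(G,T,F_w)$, and $|T^{F_w}|=\tau_w$.

### 5.1. Translation into root data

Under this identification, the groups $P\supset T_w$ in (3) become the groups $K_\Pi\supset T$ with $w$-stable root set $\Pi\in\mathcal P$. The stable Levi subgroups containing $T$ correspond to the $w$-stable Levi subsystems $\Lambda$. For such a subgroup $L'$,

$$\varepsilon(L')\,|Z(L')^{\circ F_w}|=(-1)^{\dim (V_\Lambda)^w}\det(q-w\mid V_\Lambda)=\det(1-qw\mid V_\Lambda).$$

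Consequently $\kappa(P)=\kappa_w(\Pi)$.

For $t\in T$, let $S(t)$ be the largest member of $\mathcal S$ on which $t$ is trivial. Then $\alpha(t)=1$ if and only if $\alpha\in S(t)$, and the stabilizer of $t$ in $W$ is $W_{S(t)}$. If $F_w(t)=t$, then $S(t)$ is $w$-stable.

Put $\Psi=\Pi\cap S(t)$. Apply the description of semisimple centralizers [Ca, §3.5] to the Levi factor of $K_\Pi$. Since the centralizer of $t$ in the unipotent radical is connected, we obtain:

- The group $K_\Psi:=C_{K_\Pi}(t)^\circ$ has root set $\Psi$ and Weyl group $W(\Psi)$.
- The component group of $C_{K_\Pi}(t)$ is $(W(\Pi)\cap W_{S(t)})/W(\Psi)$.

Suppose that $F_w(t)=t$. Each maximal torus of $K_\Psi$ lies in a unique Levi factor, and $R_u(K_\Psi)^{F_w}$ permutes the stable Levi factors simply transitively. By (T2),

$$K_\Psi\text{ has exactly }q^{|\Psi|}\text{ maximal tori stable under }F_w. \tag{4}$$

Taking $h=1$ in (T1), and then applying Lang's theorem, gives

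$$|K_\Psi^{F_w}|=o_w(\Psi),\qquad |C_{K_\Pi}(t)^{F_w}|=\pi_w(\Pi,S(t))\,o_w(\Psi). \tag{5}$$

The case $t=1$ gives these statements for $K_\Pi$ itself.

### 5.2. Proof of Theorem C

Take $\mathcal R=\mathrm{Hom}(\mathbf F_k,G^F)$, so that $R(P)=|P^F|^k$. By (4), we can rewrite (3) as a sum over pairs $T'\subset P$, with $T'$ an $F$-stable maximal torus, giving each pair weight $q^{\dim T-\dim P}$. Apply (T1) in $G$ to the sum over $T'$. By (5), the result is the stated formula. Section 3.1 identifies it with the E-polynomial.

Every ingredient of the formula is unchanged if the roots are rescaled by positive constants in a $W$-invariant way. So the formula depends only on the real reflection representation $(W,V)$. This representation is the same for isogenous groups and, via an invariant inner product, for Langlands dual groups. ∎

### 5.3. Proof of Theorem A

Assume that $q-1$ is divisible by every $n_j$ and by $|Y(\mathbf S)_{\rm tors}|$ for every $\mathbf S\in\mathcal S^{s+1}$.

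**Step 1: the central element is semisimple.** Suppose that $\rho$ is irreducible in a Levi subgroup $L$. The image of $\rho$ centralizes the unipotent part of $\rho(z)$. By the Borel–Tits theorem [BT], the centralizer of a nontrivial unipotent element of $L$ lies in a proper parabolic subgroup. Hence $\rho(z)$ is semisimple.

We may therefore take $\mathcal R$ to consist of all $\rho$ with $\rho(z)$ semisimple. Then

$$R(P)=\sum_{x\in P^F\text{ semisimple}}|C_P(x)^F|^k\prod_{j=1}^sN_j(P,x),\qquad N_j(P,x)=\#\{a\in P^F:a^{n_j}=x\}.$$

**Step 2: put the central element in a torus.** The maximal tori of $P$ containing $x$ are those of $C_P(x)^\circ$. Sum over the $F$-stable ones, divide by their number (4), and apply (T1) in $G$. By (5), formula (3) becomes

$$|\mathfrak X(\mathbb F_q)|=\frac1{|W|}\sum_{w_0,\Pi}\frac{\kappa_{w_0}(\Pi)}{\tau_{w_0}}\sum_{t_0\in T^{F_{w_0}}}q^{-|\Psi|}\big(\pi_{w_0}(\Pi,S(t_0))\,o_{w_0}(\Psi)\big)^k\prod_{j=1}^sN_j. \tag{6}$$

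Here $w_0\Pi=\Pi$ and $\Psi=\Pi\cap S(t_0)$, and $N_j$ counts the $n_j$-th roots of $t_0$ in $K_\Pi^{F_{w_0}}$.

**Step 3: put each root in a torus.** Since $p\nmid n_j$, such a root is semisimple. It lies in a maximal torus of $K_\Pi$. This torus contains $t_0$, so it lies in $K_\Psi$.

Repeat Step 2 inside $(K_\Psi,F_{w_0})$. Conjugation in this group fixes $t_0$, so

$$N_j=\frac{o_{w_0}(\Psi)}{|W(\Psi)|}\sum_{w_j\in W(\Psi)w_0}\frac1{\tau_{w_j}}\sum_{\substack{t_j\in T^{F_{w_j}}\\ t_j^{n_j}=t_0}}q^{-|\Pi\cap S(t_j)|}. \tag{7}$$

We used $\Psi\cap S(t_j)=\Pi\cap S(t_j)$, which holds because $S(t_j)\subset S(t_0)$.

**Step 4: count the tuples.** Substitute (7) into (6) and group the terms by $S_j=S(t_j)$. It remains to show, for each admissible triple, that $\nu(\mathbf w,\mathbf S)$ counts the tuples $(t_0,\dots,t_s)\in T^{s+1}$ with

$$t_j^{n_j}=t_0\quad(j\ge1),\qquad F_{w_j}(t_j)=t_j,\qquad S(t_j)=S_j\quad(j\ge0).$$

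Replace the last condition by $S(t_j)\supset S'_j$, where $S'_j\supset S_j$ is $w_j$-stable. Put $Y=Y(\mathbf S')$. The tuples are now exactly the homomorphisms

$$Y/(q-\mathbf w)Y\longrightarrow\overline{\mathbb F}_q^{\,\times}.$$

The group on the left is finite, since $\mathbf w$ has finite order. Its order is prime to $p$, since $q-\mathbf w$ is invertible on $Y/pY$. So the number of tuples is its order.

The map $q-\mathbf w$ is injective on $Y/Y_{\rm tors}$ and equals $1-\mathbf w$ on $Y_{\rm tors}$. The snake lemma gives

$$|Y/(q-\mathbf w)Y|=|(Y_{\rm tors})^{\mathbf w}|\,\det(q-\mathbf w\mid Y\otimes\mathbb Q).$$

Möbius inversion in each $S'_j$ now gives $\nu(\mathbf w,\mathbf S)$. This proves the formula as a point count, and Section 3.1 completes the proof. ∎

## 6. Proof of Theorem B

Let $\Gamma=\Gamma(n,m;d-1)$. Its abelianization is free with basis $\gamma,f_1,\dots,f_{d-1}$, where $a_1=\gamma^m$, $a_2=\gamma^n$ and $z=\gamma^{nm}$. Fix the desired rank $r_0$ and assume that $q\equiv1\pmod{nmr_0}$.

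### 6.1. Levi subgroups of $\mathrm{GL}_r$

The $\mathrm{GL}_r(\mathbb F_q)$-conjugacy classes of $F$-stable Levi subgroups $L$ correspond to multisets of pairs $(j_i,r_i)$, $1\le i\le\ell$, with $\sum j_ir_i=r$. We have

$$L^F=\prod_i\mathrm{GL}_{r_i}(\mathbb F_{q^{j_i}}),\qquad \varepsilon(L)=(-1)^\ell,\qquad|Z(L)^{\circ F}|=\prod_i(q^{j_i}-1).$$

The index of $L^F$ in the normalizer of $L$ in $\mathrm{GL}_r(\mathbb F_q)$ is $\prod j_i$ times the product of the factorials of the multiplicities of the pairs. Hence, for any function $g$,

$$\sum_{r\ge0}\frac{t^r}{|\mathrm{GL}_r(\mathbb F_q)|}\sum_L\prod_ig(j_i,r_i)=\exp\sum_{j,r\ge1}\frac{g(j,r)\,t^{jr}}{j\,|\mathrm{GL}_r(\mathbb F_{q^j})|}. \tag{8}$$

A homomorphism to $L^F$ is $L$-irreducible exactly when each component is absolutely irreducible. Its determinant is the product of the norms of the determinants of the components. Each isomorphism class of absolutely irreducible $r$-dimensional representations over $\mathbb F_{q^j}$ contains $|\mathrm{GL}_r(\mathbb F_{q^j})|/(q^j-1)$ homomorphisms.

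### 6.2. A fixed central character

Let $c\in\mathbb F_q^\times$, and let $e$ be the order of $\zeta=c^{(q-1)/nm}$. Put $\mathcal A_c(\mathbb F_q;t)=\sum t^{\dim\rho}$, summed over the isomorphism classes of absolutely irreducible representations over $\mathbb F_q$ with $\rho(z)=c$.

**Lemma 6.1.** $\mathcal A_c(\mathbb F_q;t)=\sum_rA_{e,r}(q)t^r$.

*Proof.* Let $P$ be an $F$-stable parabolic subgroup with block sizes $\mathbf r=(r_1,\dots,r_\ell)$. Then $|P^F|=p_{\mathbf r}(q)$ and $\varepsilon(P)=(-1)^\ell$.

Frobenius multiplies the roots of $x^n-c$ by $\zeta^m$, which has order $e'=(e,n)$. Therefore

$$\mathbb F_q[x]/(x^n-c)\cong(\mathbb F_{q^{e'}})^{n/e'}.$$

The conjugacy classes of solutions of $a^n=c$ in $P^F$ are the isomorphism classes of filtered modules over this algebra with graded $\mathbb F_q$-dimensions $\mathbf r$. They are indexed by the tuples $(\mathbf a_i)$ in the definition of $B_{n,e'}(\mathbf r)$. Their automorphism groups have order $\prod_ip_{\mathbf a_i}(q^{e'})$. So there are $p_{\mathbf r}B_{n,e'}(\mathbf r)$ solutions. The same holds with $m$ in place of $n$, and the images of the $f_i$ are arbitrary.

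Sum Lemma 4.2 over all $\rho:\Gamma\to\mathrm{GL}_r(\mathbb F_q)$ with $\rho(z)=c$, with weight $t^r/|\mathrm{GL}_r(\mathbb F_q)|$. By the count just made and by (8),

$$\Omega_e(q,t)=\exp\sum_{j\ge1}\frac{\mathcal A_c(\mathbb F_{q^j};t^j)}{j(1-q^j)}. \tag{9}$$

Over $\mathbb F_{q^i}$, the element $\zeta$ is replaced by $\zeta^{1+q+\dots+q^{i-1}}=\zeta^i$, of order $e/(e,i)$. Apply (9) over every $\mathbb F_{q^i}$, take logarithms, and use Möbius inversion. ∎

For $e=1$ this counts representations of $\mathbb Z/n*\mathbb Z/m*\mathbf F_{d-1}$, a case covered by [Ko].

### 6.3. Determinants

Let $\psi=(\psi_0,\dots,\psi_{d-1})$ be a complex character of $\mathrm{Hom}(\Gamma,\mathbb F_q^\times)=(\mathbb F_q^\times)^d$, with coordinates given by $\gamma,f_1,\dots,f_{d-1}$. Put

$$\mathcal I_\psi(\mathbb F_q;t)=\sum\psi(\det\rho)\,t^{\dim\rho},$$

summed over the isomorphism classes of absolutely irreducible representations over $\mathbb F_q$. Over an extension field we compose $\psi$ with the norm, which preserves the order of each $\psi_i$. Lemma 4.1 and (8) give

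$$\sum_{r\ge0}t^r\sum_{x\in\mathfrak X_{\mathrm{GL}_r}(\mathbb F_q)}\psi(\det x)=\exp\sum_{j\ge1}\frac{\mathcal I_\psi(\mathbb F_{q^j};t^j)}j. \tag{10}$$

Suppose that $\psi_i\ne1$ for some $i\ge1$. Repeat the proof of Lemma 6.1 with the extra weight $\psi(\det\rho)$. In positive rank we have $\sum_{f\in P^F}\psi_i(\det f)=0$, so the left side of (9) becomes 1. This holds for every $c$ and over every extension. Möbius inversion gives $\mathcal I_\psi=0$ over every extension.

Now suppose that $\psi_i=1$ for all $i\geq1$, and let $h$ be the order of $\psi_0$. Twisting $\rho$ by the character $\gamma\mapsto y$, $f_i\mapsto1$ multiplies $\psi(\det\rho)$ by $\psi_0(y)^{\dim\rho}$. So only dimensions divisible by $h$ contribute to $\mathcal I_\psi$. In particular, the coefficient of $t^{r_0}$ in (10) vanishes unless $h\mid r_0$.

Assume that $h\mid r_0$, so that $nmh\mid q-1$. Write $\psi_0(y)=\iota(y^{(q-1)/h})$, with $\iota$ a faithful character of $\mathbb F_q^\times$. Let $\rho$ have dimension $r$ divisible by $h$, with $\rho(z)=c$, and put $y=(\det\rho)(\gamma)$. Since $y^{nm}=c^r$,

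$$y^{(q-1)/h}=c^{\,r(q-1)/(nmh)}=\zeta^{r/h}.$$

Each $nm$-th root of unity $\zeta$ comes from $(q-1)/nm$ values of $c$. Lemma 6.1 therefore gives $\mathcal I_\psi(\mathbb F_q;t)=I_h(q,t)$. The same holds over every extension, so the series (10) is $\mathrm{Exp}(I_h)$.

Taking $\psi=1$ gives the count for $\mathrm{GL}_{r_0}$. The closed orbits for $\mathrm{SL}_{r_0}$ are the closed orbits for $\mathrm{GL}_{r_0}$ with trivial determinant. Average (10) over all $(q-1)^d$ characters $\psi$. There are $\varphi(h)$ characters $\psi_0$ of order $h$, so we obtain the count for $\mathrm{SL}_{r_0}$. Section 3.1 gives both E-polynomials.

### 6.4. Euler characteristics

Let $d\ge2$. We evaluate the E-polynomial at $q=1$. The congruences below are coefficientwise in the local ring $\mathbb Q[q]_{(q-1)}$.

The term of $\Omega_e$ indexed by $\mathbf r$ vanishes at $q=1$ to order at least

$$|\mathbf r|\left(d-\frac1{(e,n)}-\frac1{(e,m)}\right).$$

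If $d\ge3$, the only nonconstant term that survives modulo $(q-1)^{d-1}$ is $-nm(q-1)^{d-2}t$, for $e=1$.

If $d=2$, then $\Omega_e(1,t)=1$ for $e>1$. The multinomial theorem gives $p_{\mathbf r}B_{n,1}(\mathbf r)|_{q=1}=n^{|\mathbf r|}$, so $\Omega_1(1,t)=1-nmt$.

Put $\beta_i=(nm)^{i-1}$ if $d=2$, and $\beta_i=\delta_{i,1}$ if $d\ge3$. In both cases,

$$\log\Omega_e\equiv-\delta_{e,1}\,nm\,(q-1)^{d-2}\sum_{i\ge1}\frac{\beta_it^i}i\pmod{(q-1)^{d-1}}.$$

Hence, for $h\mid r$,

$$[t^r]I_h\equiv\frac{(q-1)^d}r\sum_{ij=r}\mu(j)j^{d-2}\beta_i\sum_{e\mid(nm,j)}c_e(r/h)\pmod{(q-1)^{d+1}}.$$

For $g\mid r$, the sum $\sum_{e\mid g}c_e(r/h)$ equals $g$ if $h\mid r/g$, and is zero otherwise. It follows that

$$\sum_{h\mid r}\varphi(h)\sum_{e\mid g}c_e(r/h)=r.$$

Every coefficient of $I_h$ is divisible by $(q-1)^d$. So only the linear part $\sum_lI_h(q^l,t^l)/l$ of the exponential contributes at $q=1$. We obtain

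$$\chi=\sum_{lij=r}l^{d-1}\mu(j)j^{d-2}\beta_i=\sum_{i\mid r}(r/i)^{d-2}\varphi(r/i)\,\beta_i,$$

which is the stated formula. ∎

## 7. Ranks two and three

Put $x=n-1$. Listing eigenvalue multiplicities gives $p_{\mathbf r}B_{n,1}(\mathbf r)=n\,u_{\mathbf r}(n)$, where $u_1=1$ and

$$\begin{aligned}
u_2&=1+\tfrac x2(q^2+q),\qquad u_{11}=1+xq,\\
u_3&=1+xq^2(q^2+q+1)+\tfrac{x(x-1)}6q^3(q+1)(q^2+q+1),\\
u_{21}=u_{12}&=1+xq^2(q+2)+\tfrac{x(x-1)}2q^3(q+1),\\
u_{111}&=1+3xq^2+x(x-1)q^3.
\end{aligned}$$

By symmetry, assume that $m$ is odd. Let $\delta=1$ if $n$ is even and $\delta=0$ otherwise. Put

$$D=d-2,\qquad U_{\mathbf r}=u_{\mathbf r}(n)u_{\mathbf r}(m),\qquad\Theta=U_2(q^3-q)^D-U_{11}(q^2-q)^D.$$

**Corollary 7.1.** *For the group of $K^d_{n,m}$,*

$$E(\mathfrak X_{\mathrm{SL}_2})=2\Theta+nm(q-1)^D-(q+1)^D+\tfrac12\big((q-1)^d+(q+1)^d\big),$$

*and*

$$\begin{aligned}
E(\mathfrak X_{\mathrm{SL}_3})={}&3q^{3D}\Big(U_3(q^2-1)^D(q^3-1)^D-2U_{21}(q-1)^D(q^2-1)^D+U_{111}(q-1)^{2D}\Big)\\
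&+\big(3nm+(q-1)^2\big)(q-1)^D\,\Theta+n^2m^2(q-1)^{2D}-(q^2+q+1)^D\\
&+\tfrac12(q-1)^2\Big(nm(q-1)^{2D}+(q^2-1)^D\big(\delta\,u_2(m)(q^2-q)^{D+1}-\delta-1\big)\Big)\\
&+\tfrac16(q-1)^{2d}+\tfrac12(q^2-1)^d+\tfrac13(q^2+q+1)^d .
\end{aligned}$$

*Proof.* For $r\ge1$, the coefficient of $t^r$ in $\Omega_1$ is $\omega_r=nm\sum_{|\mathbf r|=r}(-1)^\ell p_{\mathbf r}^DU_{\mathbf r}$. The definitions give $[t]I_1=(q-1)^d$ and

$$\begin{aligned}
A_{1,2}&=(1-q)\big(\omega_2-\tfrac12\omega_1^2-\tfrac12\omega_1(q^2)\big),\\
A_{1,3}&=(1-q)\big(\omega_3-\omega_1\omega_2+\tfrac13\omega_1^3-\tfrac13\omega_1(q^3)\big),\\
A_{2,2}&=\tfrac{nm}2(q-1)(q^2-1)^D\big(u_2(m)(q^2-q)^{D+1}-1\big)\qquad(n\text{ even}).
\end{aligned}$$

Moreover,

$$[t^2]I_1=\frac{q-1}{nm}(A_{1,2}+\delta A_{2,2}),\qquad [t^r]\big(I_1+(r-1)I_r\big)=\frac{r(q-1)}{nm}A_{1,r}\quad(r=2,3).$$

Substitute these into Theorem B. ∎

**Consistency checks.** For $d=1$, Corollary 7.1 agrees with [Mu, MP]. For $(m,d)=(1,2)$, it agrees with the twisted Hopf link formulas recorded in [GMM]. For $\mathrm{SL}_2$ and $\mathrm{SL}_3$, Theorem C agrees with [CL, LM].

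**The correction to [GMM].** Subtracting the $\mathrm{SL}_2$ formula of [GMM, Theorem 1.1, arXiv version] from ours leaves

$$2(n-1)(m-1)\big((q^3-q)^{d-1}-(q^2-q)^{d-1}\big). \tag{11}$$

This term has a direct explanation. That paper identifies the stratum of knot group representations with stabilizer $\{\pm1\}$ with the irreducible locus. However, reducible nonabelian representations also have this stabilizer, and they can extend to irreducible representations of the link group.

Up to conjugacy, such a representation sends $a_1,a_2$ to noncommuting upper triangular matrices with first diagonal entries $y^m,y^n$, where

$$y^{2nm}=1,\qquad y^{2n}\ne1,\qquad y^{2m}\ne1.$$

There are $2(n-1)(m-1)$ such values of $y$. Each gives one conjugacy class, with $z\mapsto\pm1$ and a unique invariant line.

An extension to the link group is irreducible exactly when the images of the $f_i$ do not all lie in the upper triangular group $B$. Each class therefore contributes $\mathrm{SL}_2^{d-1}\setminus B^{d-1}$, and the total is exactly (11).

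The $\mathrm{SL}_3$ formula of [GMM] also needs correction. For $n,m\ge3$ and $d\ge2$, it already differs from Corollary 7.1 in the coefficient of $q^{8d-6}$.

## References

- [AC] E. Aycart-Maldonado, A. Calleja, *A topological quantum field theory for representation varieties of torus links*, arXiv:2610.23644.
- [BMR] M. Bate, B. Martin, G. Röhrle, *A geometric approach to complete reducibility*, Invent. Math. 161 (2005).
- [BT] A. Borel, J. Tits, *Éléments unipotents et sous-groupes paraboliques de groupes réductifs I*, Invent. Math. 12 (1971).
- [Ca] R. W. Carter, *Finite Groups of Lie Type*, Wiley, 1985.
- [CL] S. Cavazos, S. Lawton, *E-polynomial of SL₂(ℂ)-character varieties of free groups*, arXiv:1401.0228.
- [FNZ1] C. Florentino, A. Nozad, A. Zamora, *Serre polynomials of SLₙ- and PGLₙ-character varieties of free groups*, arXiv:1912.05852.
- [FNZ2] C. Florentino, A. Nozad, A. Zamora, *Generating series for the E-polynomials of GL(n,ℂ)-character varieties*, arXiv:1902.06837.
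- [GMM] Á. González-Prieto, J. Martínez, V. Muñoz, *Character varieties of torus links*, arXiv:2402.12286.
- [GM1] Á. González-Prieto, V. Muñoz, *Motive of the SL₄-character variety of torus knots*, arXiv:2006.01810.
- [GM2] Á. González-Prieto, V. Muñoz, *Representation varieties of twisted Hopf links*, Mediterr. J. Math. 20 (2023).
- [GZ] Á. González-Prieto, A. Zamora, *Root data in character varieties*, arXiv:2408.03111.
- [Ka] N. M. Katz, appendix to T. Hausel, F. Rodriguez-Villegas, *Mixed Hodge polynomials of character varieties*, Invent. Math. 174 (2008).
- [Ko] F. Korthauer, *Arithmetic representation growth of virtually free groups*, arXiv:2201.12319.
- [LM] S. Lawton, V. Muñoz, *E-polynomial of the SL(3,ℂ)-character variety of free groups*, Pacific J. Math. 282 (2016).
- [MR] S. Mozgovoy, M. Reineke, *Arithmetic of character varieties of free groups*, arXiv:1402.6923.
- [Mu] V. Muñoz, *The SL(2,ℂ)-character varieties of torus knots*, Rev. Mat. Complut. 22 (2009).
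- [MP] V. Muñoz, J. Porti, *Geometry of the SL(3,ℂ)-character variety of torus knots*, Algebr. Geom. Topol. 16 (2016).
- [Ri] R. W. Richardson, *Conjugacy classes of n-tuples in Lie algebras and algebraic groups*, Duke Math. J. 57 (1988).
- [Se] J.-P. Serre, *Complète réductibilité*, Séminaire Bourbaki, exposé 932, Astérisque 299 (2005).
- [Ses] C. S. Seshadri, *Geometric reductivity over arbitrary base*, Adv. Math. 26 (1977).
- [Za] A. Zamora, *e-polynomials of character varieties*, arXiv:2606.26767.
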